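# Omnibus screening costs one dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that a Gaussian mean vector in $\mathbb R^p$ is analyzed only after an omnibus test has rejected. We study inference conditional on this rejection for *every* test with a convex acceptance region. This class contains the $\chi^2$, maximum and range tests, and all admissible tests of the global null. We show that such screening costs at most one dimension, however large $p$ is and however unlikely rejection is. First, we obtain a selective Scheffé theorem: a closed-form confidence set, which stretches a ball in one observable direction, has finite-sample selective coverage. It is calibrated with $p+1$ degrees of freedom, and no smaller number works. Second, among screens with the same power at two parameter values, a one-sided $z$-test leaves those values hardest to distinguish. Fisher information is lost in at most one direction. Without convexity, these conclusions fail. We extend the confidence set to unknown variance. For F-screening, this gives simultaneous selective intervals that can be computed from standard regression output.

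## 1 Introduction

Many estimates reach print only because a preliminary test found something. Their usual guarantees then fail among the analyses that are reported. For example, Scheffé's (1953) intervals were proposed for use after a significant $F$-test, but they need not cover conditionally on that event (Olshen, 1973). If the global null holds and both steps use the same level, their conditional simultaneous coverage is zero.

McGough, Witten and Kessler (2025) call this practice *F-screening*. They construct selective p-values and intervals for prespecified coefficients, and compute the Fisher information left about one coefficient. They ask how to correct for multiple comparisons, and suggest that a selective version of Scheffé's method might exist.

The $F$-test is only one way to screen. An analyst may instead proceed when some pairwise difference is significant, when the lasso selects a variable, or when any one of several tests rejects. Box 1 covers all of these.

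> **Box 1: Omnibus screening in the model $Z\sim\mathcal N_p(\theta,I_p)$.**
>
> Step 1: Fix a closed convex set $C$, and reject if $Z\notin C$.
>
> Step 2: After a rejection, and only then, conduct inference on $\theta$.

Every admissible test of $\theta=0$ against $\theta\neq0$ agrees almost everywhere with a test of this form (Birnbaum, 1955; Matthes and Truax, 1967). We ask how much Step 1 can cost, and what can safely be reported in Step 2.

We use the conditional framework of Fithian, Sun and Taylor (2017). The closest work, by Heller, Meir and Chatterjee (2019) and McGough et al. (2025), treats linear and quadratic screens, one target at a time. Appendix A gives a fuller comparison.

The paper makes four contributions.

1. We give a closed-form selective Scheffé set for every convex $C$. Its radius depends on neither $C$ nor the probability of rejection (Theorem 2.1).
2. We show that half-spaces are the least favourable screens, and bound the loss of Fisher information by a sharp rank-one term (Theorems 2.4 and 2.5).
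3. We show that neither the extra degree of freedom nor convexity can be dropped (Propositions 2.3 and 2.6).
4. We allow unknown variance for the $F$, maximum-$t$ and Studentized range screens (Theorem 3.1). This answers the Scheffé question of McGough et al., with intervals that do not require the raw data (Proposition 4.1).

Section 2 treats known variance and Section 3 unknown variance. Section 4 specializes to F-screening and ANOVA. Section 5 discusses limitations. All proofs are in Appendix B.

## 2 Simultaneous inference in Step 2 of omnibus screening

### 2.1 Preliminaries

Let $C\subsetneq\mathbb R^p$ be nonempty, closed and convex. We assume no smoothness, symmetry or boundedness. Write
$$E=\mathbb R^p\setminus C,\qquad \pi(\theta)=\Pr\nolimits_\theta(Z\in E),\qquad Q_\theta=\Pr\nolimits_\theta(\,\cdot\mid Z\in E).$$
For $z\in E$, let $y(z)$ be the nearest point of $C$. Define the *overshoot* and the *outward normal* by
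$$t(z)=\|z-y(z)\|,\qquad \eta(z)=\frac{z-y(z)}{t(z)}.$$
If $C$ is a centered ball of radius $c$, then $t=\|z\|-c$ and $\eta=z/\|z\|$. If $C$ is the set where the lasso estimate vanishes, then $t\eta$ is the lasso fit.

We write $\phi$ and $\Phi$ for the standard normal density and distribution function, and $\bar\Phi=1-\Phi$. Let $g_d$ and $G_d$ be the $\chi^2_d$ density and distribution function. Define
$$\rho_d(x)=\frac{G_d(x)}{2x\,g_d(x)}=\frac12\int_0^1v^{d/2-1}e^{x(1-v)/2}\,dv,\qquad B_d(x)=\frac1{1+(x-d)_+\,\rho_d(x)}.\tag{1}$$
The function $B_d$ equals one on $[0,d]$ and then decreases strictly to zero. It is a slightly enlarged $\chi^2_d$ tail: $B_d(x)/\{1-G_d(x)\}\to1$ as $x\to\infty$. For $\alpha\in(0,1)$, define $r_{d,\alpha}$ by $B_d(r_{d,\alpha}^2)=\alpha$.

### 2.2 A selective Scheffé theorem

The half-space $\{x:\langle x-y(z),\eta(z)\rangle>0\}$ contains $z$ and lies in $E$. We correct Scheffé's statistic by subtracting the squared distance from $\theta$ to this half-space:
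$$\Delta_\theta(z)=\|z-\theta\|^2-\langle y(z)-\theta,\eta(z)\rangle_+^2=\min_{s\ge0}\big\{\|z-s\eta(z)-\theta\|^2+2s\,t(z)\big\}.\tag{2}$$
We also use the squared distance from $\theta$ to the inward normal ray,
$$\Delta^0_\theta(z)=\min_{s\ge0}\|z-s\eta(z)-\theta\|^2.$$

**Theorem 2.1.** *For every $p\ge1$, every $C$ as above, every $\theta$ and every $x>0$,*
$$Q_\theta\{\Delta_\theta(Z)\ge x\}\le B_{p+1}(x),\qquad Q_\theta\{\Delta^0_\theta(Z)\ge x\}\le B_p(x).$$
*Under $Q_\theta$, the positive integer moments of $\Delta_\theta$ and $\Delta_\theta^0$ are at most those of $\chi^2_{p+1}$ and $\chi^2_p$, respectively. In particular, the set*
$$\mathcal S_r(Z)=\{\theta:\Delta_\theta(Z)\le r^2\}\tag{3}$$
*with $r=r_{p+1,\alpha}$ has selective coverage at least $1-\alpha$.*

The next result describes this set. Put $\omega(x)=1$ for $x\le1$, and $\omega(x)=(x+1/x)/2$ for $x>1$.

**Proposition 2.2.** *Write $t=t(Z)$ and $\eta=\eta(Z)$. The set $\mathcal S_r(Z)$ is convex, and lies within distance $r$ of the segment from $Z$ to $Z-r^2\eta/(2t)$. For each unit vector $u$ with $\langle u,\eta\rangle\ge0$, the range of $\langle u,\theta\rangle$ over $\mathcal S_r(Z)$ is*
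$$\Big[\langle u,Z\rangle-r\,\omega\big(r\langle u,\eta\rangle/t\big),\ \ \langle u,Z\rangle+r\Big].\tag{4}$$
*If $t\ge r$, then $\mathcal S_r(Z)$ is the ball of radius $r$ about $Z$.*

The intervals (4) hold simultaneously, so $u$ may be chosen from the data. One endpoint always has the classical form. The other moves only when $\langle u,\eta\rangle>t/r$.

At $\alpha=0.05$, the radius is about $2.92$ for $p=2$ and $4.53$ for $p=10$. Scheffé's unconditional radii are $2.45$ and $4.28$. A simple alternative is to run Scheffé's method at level $\alpha\inf_\theta\pi(\theta)$. After a $\chi^2_2$ screen at the genome-wide level $5\times10^{-8}$, that method needs radius $6.29$ in every direction.

**Remark 1 (unknown threshold).** Suppose that a result is reported with probability $w(t(Z))$, where $w$ is unknown, nondecreasing, zero on $C$, and constant beyond a known $\tau$. The selective law is then a mixture of the laws for the convex sets $\{z:\operatorname{dist}(z,C)\le\lambda\}$, $0\le\lambda\le\tau$. Each has normal $\eta$ and overshoot $t-\lambda\ge(t-\tau)_+$. So (3) remains valid if $t$ is replaced by $(t-\tau)_+$ in the last expression of (2). The bound for $\Delta^0_\theta$ holds even when no such $\tau$ is known.

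**Proposition 2.3.**

1. *If $C$ is a half-space and $\operatorname{dist}(\theta,E)\to\infty$, then $\Delta_\theta(Z)$ converges in law under $Q_\theta$ to $\chi^2_{p+1}$. So no fixed $r^2$ below the $1-\alpha$ quantile of $\chi^2_{p+1}$ is valid in (3).*
2. *Let $p=2$ and $E=\{z_1>0,\ z_2>0\}$, whose complement is not convex. A confidence set that always lies within a fixed distance of some data-dependent line has worst-case selective coverage zero.*

### 2.3 Omnibus screening and leftover information

In this subsection $p\ge2$ and $C$ has nonempty interior, so that $0<\pi(\theta)<1$. We first compare testing problems.

**Theorem 2.4.** *Fix $\theta\ne\theta'$. There is a half-space $H$ with $\Pr_\theta(H)=\pi(\theta)$ and $\Pr_{\theta'}(H)=\pi(\theta')$ such that, at every level, the best test of $\theta$ against $\theta'$ given $Z\in E$ is at least as powerful as the best test given $Z\in H$. If $\pi(\theta)=\pi(\theta')$, it is at least as powerful as the best test with no screening.*

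Thus screening can blur the distinction between two parameter values only if its power differs between them.

The leftover Fisher information is $\mathcal I(\theta)=\operatorname{Cov}_\theta(Z\mid Z\in E)$. Without screening it equals $I_p$. Define
$$h(\theta)=\Phi^{-1}(\pi(\theta)),\qquad \mu(x)=\frac{\phi(x)}{\Phi(x)},\qquad \delta(x)=\mu(x)\{\mu(x)+x\}\in(0,1).$$

**Theorem 2.5.** *The vector $v=\nabla h(\theta)$ has norm at most one, and*
$$\mathbb E_\theta[Z\mid Z\in E]=\theta+\mu(h(\theta))\,v,\qquad \mathcal I(\theta)\succeq I_p-\delta(h(\theta))\,vv^\top.\tag{5}$$
*Equality holds when $C$ is a half-space.*

So $\mathcal I(\theta)$ has at most one eigenvalue below one. For a unit vector $u$ orthogonal to the selection bias, $u^\top\mathcal I(\theta)^{-1}u\le1$. Screening therefore does not raise the Cramér–Rao bound for $\langle u,\theta\rangle$, even with all other coordinates unknown. In contrast, spending a fraction of the sample on screening loses that fraction of the information in all $p$ directions.

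Each direction in which the acceptance region fails to be locally convex can cost a further dimension.

**Proposition 2.6.** *Let $E$ be any open set that agrees near the origin with $\{z_p>q(z_1,\dots,z_{p-1})\}$, where $q$ is smooth, $q(0)=0$ and $\nabla q(0)=0$. Suppose that $\nabla^2q(0)$ has $j$ positive eigenvalues. For every sufficiently small $\sigma$, there is a $\theta$ at which the leftover information in the model $\mathcal N_p(\theta,\sigma^2I_p)$ has at least $j+1$ eigenvalues below $\sigma^{-2}$.*

## 3 Screening with unknown variance

Now let $Z\sim\mathcal N_p(\theta,\sigma^2I_p)$ be independent of $S^2\sim\sigma^2\chi^2_\nu$, with $\nu\ge2$. Let $\mathcal U=-\mathcal U$ be a nonempty compact set of unit vectors, and let $c>0$. Step 1 rejects when
$$T(Z)>cS,\qquad T(z)=\max_{u\in\mathcal U}\langle u,z\rangle.\tag{6}$$
The whole sphere gives the $F$-test. Finite sets give the maximum-$|t|$, two-sided Dunnett and Studentized range tests, for any design.

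We also allow the target to be $P_L\theta$, the projection of $\theta$ onto a fixed subspace $L$ of dimension $m$. We form the set (3) within $L$, from the observation $P_LZ$ and the convex section
$$C_L=\{x\in L:\ T(x+Z-P_LZ)\le cS\}.$$
If $C_L$ is empty, we take $t=\infty$, so that the set is a ball. Let $\kappa$ be the unique solution of the one-dimensional equation
$$\mathbb E\,B_{m+1}(\kappa\chi^2_{\nu-1})=\alpha.\tag{7}$$

**Theorem 3.1.** *Let $\hat r^2=\kappa(1+c^2)S^2$. For all $\theta$ and $\sigma$,*
$$\Pr\big\{P_L\theta\in\mathcal S_{\hat r}(P_LZ)\ \big|\ T(Z)>cS\big\}\ge1-\alpha.$$

The factor $1+c^2$ offsets the tendency of (6) to select small values of $S$. If $\nu\to\infty$ with $\nu c^2$ bounded, then $\hat r$ is asymptotic to $r_{m+1,\alpha}S/\sqrt\nu$.

## 4 Retrospective intervals for F-screening and ANOVA

Consider a full-rank Gaussian linear model with an intercept, $p$ predictors and $\nu=n-p-1\ge2$. Suppose that it is reported only if the overall statistic $F$ exceeds a critical value $F_0$.

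Fix a set $M$ of $m\le p$ coefficients, with partial $F$-statistic $F_M$. With $\kappa$ from (7), put
$$K=\sqrt{\kappa(\nu+pF_0)},\qquad \hat t=\sqrt{mF_M}-\sqrt{mF_M-p(F-F_0)}.$$
Set $\hat t=\infty$ if the quantity under the last square root is negative.

**Proposition 4.1.** *Conditionally on $F>F_0$, the following holds with probability at least $1-\alpha$. For every nonzero $\ell\in\mathbb R^m$, with its sign chosen so that $\ell^\top\hat\beta_M\ge0$,*
$$\ell^\top\hat\beta_M-K\,\mathrm{se}_\ell\ \omega\!\left(\frac{K\,\ell^\top\hat\beta_M}{\hat t\,\mathrm{se}_\ell\sqrt{mF_M}}\right)\ \le\ \ell^\top\beta_M\ \le\ \ell^\top\hat\beta_M+K\,\mathrm{se}_\ell,\tag{8}$$
*where $\mathrm{se}_\ell$ is the usual standard error of $\ell^\top\hat\beta_M$.*

Take $M=\{1,\dots,p\}$, and reject a linear hypothesis whenever it contradicts (8). This controls the selective family-wise error rate over all linear hypotheses about the slopes, including errors of sign.

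With this choice of $M$, an interval requires only an estimate, its standard error, $F$, $F_0$ and the degrees of freedom. In a one-way ANOVA, the group sizes, means and standard deviations suffice, together with the screening level.

## 5 Discussion

A convex acceptance region may have any number of faces, and its rejection probability may be arbitrarily small. Conditioning on rejection still costs at most one direction of information and one degree of freedom in Scheffé's statistic.

Several questions are not settled here.

- **Exact constants.** The radius $r_{p+1,\alpha}$ is somewhat larger than the lower bound in Proposition 2.3. The exact worst-case quantile is unknown. We also do not claim that the length of $\mathcal S_r$ along $\eta$ is optimal.
- **Other post hoc procedures.** The proof of Theorem 2.1 uses the Euclidean norm. Is there always a scalar $s(Z,\theta)\ge0$ for which $Z-s\eta-\theta$ is dominated by $\mathcal N_p(0,I_p)$ in convex order under $Q_\theta$? This would give analogues of the Tukey and Bonferroni intervals.
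- **Other models.** All results assume Gaussian errors. They also do not cover requiring several omnibus tests to reject at once.

## Appendix A. Comparison with earlier work

For a known selection event and known variance, one can always invert conditional tests to obtain a valid set (Fithian et al., 2017; see Neufeld, Perry and Witten, 2026, for a review). That construction requires a conditional distribution for each candidate $\theta$. Theorem 2.1 needs one projection onto $C$, and it bounds the shape of the set uniformly over all convex screens.

Lee et al. (2016) treat polyhedral selection events. There the *selected* region is convex, whereas here its complement is. Weinstein, Fithian and Benjamini (2013) treat two-sided screening with $p=1$. Interval lengths of order $1/t$ near a selection boundary are familiar from Kivaranovic and Leeb (2021).

A one-dimensional correction appears in Heller et al. (2019), who reduce conditional maximum likelihood after a Wald test to a line search. The Kac–Rice pivot of Taylor, Loftus and Tibshirani (2016) also separates normal and tangential coordinates for a convex constraint. It targets a single linear functional.

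The proofs borrow four ideas: Gaussian integration by parts (Stein, 1981), the characterizing operator of the $\chi^2$ law (Diaconis and Zabell, 1991), the sign-change criterion for convex order (Karlin and Novikoff, 1963), and Ehrhard's inequality. Theorem 2.5 is a short consequence of the last. The main new step is the vector field in Lemma B.1.

## Appendix B. Proofs

Write $\gamma$ for standard Gaussian measure and $\varphi$ for its density. We use two classical results.

- **Ehrhard (1983).** For convex sets $A,A'$ of positive measure and $\lambda\in(0,1)$,
$$\Phi^{-1}\big(\gamma(\lambda A+(1-\lambda)A')\big)\ge\lambda\Phi^{-1}(\gamma(A))+(1-\lambda)\Phi^{-1}(\gamma(A')).$$
- **Anderson (1955).** If $A=-A$ is convex, then $\lambda\mapsto\gamma(A-\lambda\theta)$ is nonincreasing on $[0,\infty)$.

### B.1 Two useful lemmas

A *test function* is a nonnegative, nondecreasing $C^1$ function $\psi$ on $[0,\infty)$ such that $\psi$ and $\psi'$ grow at most polynomially.

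**Lemma B.1.** *Let $(D,d)$ be either $(\Delta_\theta(Z),p+1)$ or $(\Delta^0_\theta(Z),p)$. Under $Q_\theta$, every test function satisfies*
$$\mathbb E\big[2D\psi'(D)+(d-D)\psi(D)\big]\ge0.\tag{B.1}$$

*Proof.* Translate so that $\theta=0$.

*Geometry.* On the open set $E$, the distance $t$ is $C^1$ with $\nabla t=\eta$. The projection is 1-Lipschitz, so $\eta$ is locally Lipschitz. Distance to a convex set is convex. Hence, almost everywhere, $A=\nabla\eta$ is symmetric and positive semidefinite, with $\|A\|\le2/t$. Since $\eta$ is constant along normal rays, $A\eta=0$.

Put $a=\langle z,\eta\rangle$ and $b=\langle y,\eta\rangle=a-t$. Then, almost everywhere,
$$\nabla a=\eta+Az,\qquad \nabla b=Az.$$
In particular, the derivatives in direction $\eta$ are $\partial_\eta a=\partial_\eta t=1$ and $\partial_\eta b=0$.

*The vector field.* Define $V=z-s\eta$, where
$$s=\frac{b_+^2}{b_++t}\quad\text{if }D=\|z\|^2-b_+^2,\qquad\qquad s=a_+\quad\text{if }D=\|z\|^2-a_+^2.$$
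We claim that, almost everywhere on $E$,
$$\langle z,V\rangle=D,\qquad \operatorname{div}V\le d,\qquad \langle V,\nabla D\rangle\le2D,\qquad \langle V,\eta\rangle\le2t.\tag{B.2}$$

For the first claim, $\langle z,V\rangle=\|z\|^2-sa$, and $sa$ equals $b_+^2$ or $a_+^2$, respectively.

For the second,
$$\operatorname{div}V=p-\partial_\eta s-s\operatorname{tr}A\le p-\partial_\eta s.$$
In the first case $-\partial_\eta s=b_+^2/(b_++t)^2\le1$. In the second case $\partial_\eta s\ge0$.

For the third, note that $\langle V,Az\rangle=\langle z,Az\rangle\ge0$. In the first case $\nabla D=2z-2b_+Az$, which gives the claim. In the second case $\nabla D=2z-2a_+\eta-2a_+Az$, and $a_+\langle V,\eta\rangle=a_+(a-a_+)=0$.

For the fourth, $\langle V,\eta\rangle=a-s$. In the first case this equals $t(2b+t)/(b+t)\le2t$ if $b>0$, and $b+t\le t$ if $b\le0$. In the second case it is nonpositive.

*Integration by parts.* Let $\chi$ be smooth and nondecreasing, equal to zero on $(-\infty,1]$ and to one on $[2,\infty)$. Put $\chi_\varepsilon(t)=\chi(t/\varepsilon)$.

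The field $\chi_\varepsilon(t)\psi(D)V\varphi$, extended by zero to $C$, is locally Lipschitz on $\mathbb R^p$. It and its derivative are bounded by a polynomial times $\varphi$, so its divergence integrates to zero. Using $\nabla\varphi=-z\varphi$ and (B.2), we obtain
$$0\le\int_E\chi_\varepsilon(t)\big\{(d-D)\psi(D)+2D\psi'(D)\big\}\varphi+\int_E2t\chi_\varepsilon'(t)\psi(D)\varphi.$$
The function $t\chi'_\varepsilon(t)$ is bounded uniformly in $\varepsilon$, and vanishes for $t>2\varepsilon$. Let $\varepsilon\to0$, apply dominated convergence, and divide by $\pi(0)$. ∎

**Lemma B.2.** *Let $D\ge0$ have finite moments and satisfy (B.1) for all test functions. Then $\Pr(D\ge x)\le B_d(x)$ for all $x>0$, and $\mathbb ED^k\le\mathbb E(\chi^2_d)^k$ for all positive integers $k$.*

*Proof.* Taking $\psi(u)=u^k$ for $k\ge0$ gives $\mathbb ED^{k+1}\le(d+2k)\mathbb ED^k$. The $\chi^2_d$ moments satisfy this recursion with equality.

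For the tail, we may assume $x>d$. By (1), $\rho_d$ is smooth, positive and increasing on $[0,\infty)$. Since $(2ug_d)'=(d-u)g_d$, differentiating $2ug_d\rho_d=G_d$ gives
$$2u\rho_d'(u)+(d-u)\rho_d(u)=1.$$
Choose continuous functions $0\le\zeta_j\uparrow\mathbf 1_{[0,x)}$, and apply (B.1) to $\psi_j(u)=\rho_d(0)+\int_0^u\rho_d'\zeta_j$. In the limit,
$$0\le\Pr(D<x)+\rho_d(x)\,\mathbb E\big[(d-D)\mathbf 1\{D\ge x\}\big]\le1-\{1+(x-d)\rho_d(x)\}\Pr(D\ge x).\qquad∎$$

### B.2 Proof of Theorem 2.1

Both statistics lie between $0$ and $\|Z-\theta\|^2$, so they have finite moments. Combine Lemmas B.1 and B.2. ∎

### B.3 Proof of Proposition 2.2

The expression minimized in (2) is jointly convex in $(s,\theta)$, so $\mathcal S_r$ is convex. Also, $\mathcal S_r$ is the union, over $0\le s\le r^2/(2t)$, of the balls with center $Z-s\eta$ and radius $\sqrt{r^2-2st}$. This proves the statement about the segment, and gives the upper endpoint in (4).

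Let $k=\langle u,\eta\rangle$. The lower endpoint is
$$\langle u,Z\rangle-\max_{0\le s\le r^2/(2t)}\big\{sk+\sqrt{r^2-2st}\big\}.$$
The function maximized is concave, with derivative $k-t/r$ at zero. If $k\le t/r$, its maximum is $r$. Otherwise the maximum occurs where $\sqrt{r^2-2st}=t/k$, and equals $kr^2/(2t)+t/(2k)=r\omega(rk/t)$.

If $t\ge r$, the first case always applies, so $\mathcal S_r$ is the ball. ∎

### B.4 Proof of Proposition 2.3

*Part 1.* Take $E=\{z_1>0\}$ and $\theta=(-b,0,\dots,0)$ with $b>0$. Then $\Delta_\theta=U+\sum_{j\ge2}Z_j^2$, where $U=Z_1^2+2bZ_1$. Under $Q_\theta$ the two terms are independent, and the second is $\chi^2_{p-1}$. The density of $U$ is proportional to $e^{-u/2}(1+u/b^2)^{-1/2}$ on $(0,\infty)$. Hence $U$ converges in law to $\chi^2_2$ as $b\to\infty$.

*Part 2.* Let $\theta_v=(-b,-b)+v$ with $\|v\|\le R$. Under $Q_{\theta_v}$, the density of $bZ$ on the positive quadrant is proportional to
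$$\prod_{j=1}^2\exp\{-u_j+u_jv_j/b-u_j^2/(2b^2)\}.$$
It converges in $L^1$ to $e^{-u_1-u_2}$ as $b\to\infty$, uniformly in $\|v\|\le R$. Thus the total variation distance between $Q_{\theta_v}$ and $Q_{\theta_0}$ tends to zero uniformly.

Suppose a confidence set has coverage at least $\epsilon>0$ everywhere, and lies within distance $r$ of a line. Under $Q_{\theta_0}$ it then contains each $\theta_v$ with probability at least $\epsilon-o(1)$. Its intersection with a disk of radius $R$ has area at most $4rR$, while the disk has area greater than $3R^2$. Integrating over $v$ and letting $b\to\infty$ gives $3\epsilon R^2\le4rR$. This is false for large $R$. ∎

### B.5 Proof of Theorem 2.4

We may take $\theta=0$ and $\theta'=(b,0,\dots,0)$ with $b>0$. Write $h_0=h(\theta)$ and $h_1=h(\theta')$. The Neyman–Pearson lemma gives $|h_1-h_0|\le b$.

Choose a unit vector $e$ with first coordinate $e_1=(h_1-h_0)/b$, and let $H=\{z:\langle e,z\rangle>-h_0\}$. This half-space has the required probabilities. If $|e_1|=1$, uniqueness in the Neyman–Pearson lemma gives $E=H$ almost everywhere, and we are done. Assume $|e_1|<1$.

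Let $C_x\subset\mathbb R^{p-1}$ be the section of $C$ at $z_1=x$. Under either parameter value, the selection probabilities given $Z_1=x$ are
$$w(x)=1-\gamma(C_x)\quad\text{for }E,\qquad w_0(x)=\Phi(l(x))\quad\text{for }H,$$
where $l(x)=(h_0+e_1x)/\sqrt{1-e_1^2}$. Matching the two powers gives
$$\int(w-w_0)\phi\,dx=\int(w-w_0)e^{bx}\phi\,dx=0.\tag{B.3}$$

Convexity gives $C_{\lambda x+(1-\lambda)x'}\supseteq\lambda C_x+(1-\lambda)C_{x'}$. By Ehrhard's inequality, the set
$$J=\{w<w_0\}=\{x:\Phi^{-1}(\gamma(C_x))+l(x)>0\}$$
is therefore an interval.

If $J$ is null, (B.3) gives $w=w_0$ almost everywhere. The case $J=\mathbb R$ contradicts (B.3). So does a half-line with endpoint $x_0$, because $(e^{bx}-e^{bx_0})(w-w_0)$ would then have one sign and a nonzero integral. In the remaining case, $J$ has finite endpoints $x_1<x_2$.

In both conditional models the likelihood ratio is the same increasing function of $Z_1$, namely
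$$\Lambda(x)=\frac{\pi(\theta)}{\pi(\theta')}e^{bx-b^2/2}.$$
For $k\ge0$, let $f(u)=(u-k)_+$. Let $f_0$ be the affine function that agrees with $f$ at $\Lambda(x_1)$ and $\Lambda(x_2)$. Then $(f-f_0)\circ\Lambda$ is nonpositive on $J$ and nonnegative elsewhere. By (B.3),
$$\int f(\Lambda)(w-w_0)\phi=\int(f-f_0)(\Lambda)\,(w-w_0)\phi\ge0.$$
So the null expectation of $(\Lambda-k)_+$ is at least as large given $E$ as given $H$. This is also true when $w=w_0$.

The best power at level $\alpha$ is $\inf_{k\ge0}\{k\alpha+\mathbb E(\Lambda-k)_+\}$, with the expectation taken under the null. This proves the comparison.

If the two screening powers agree, then $e_1=0$ and $w_0$ is constant. Conditioning on $H$ then leaves the likelihood ratio and its law unchanged. ∎

### B.6 Proofs of Theorem 2.5 and Proposition 2.6

*Theorem 2.5.* The laws $Q_\theta$ form an exponential family with cumulant function $\|\theta\|^2/2+\log\Phi(h(\theta))$. Since $\mu'=-\delta$, differentiating gives the mean in (5), and
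$$\mathcal I(\theta)=I_p+\mu(h)\nabla^2h-\delta(h)\nabla h\nabla h^\top.$$
The function $h$ is 1-Lipschitz, by the Neyman–Pearson bound used in B.5. Moreover, $-h(\theta)=\Phi^{-1}(\gamma(C-\theta))$ is concave by Ehrhard's inequality. Thus $\nabla^2h\succeq0$. For a half-space, $h$ is affine. ∎

*Proposition 2.6.* Put $u_\sigma(\theta)=\sigma^2\log\Pr_{\theta,\sigma}(Z\in E)$. The leftover information is $\sigma^{-2}(I_p+\nabla^2u_\sigma)$.

Since $E$ is open, Laplace's principle gives $u_\sigma\to u=-\operatorname{dist}(\cdot,E)^2/2$ pointwise as $\sigma\to0$. The convergence is locally uniform, because each $u_\sigma+\|\cdot\|^2/2$ is convex.

Let $\theta_0=(0,\dots,0,-b)$, with $b>0$ small enough that $\theta_0$ lies in a tubular neighbourhood of the boundary. Then $u$ is smooth near $\theta_0$. The eigenvalues of $-\nabla^2u(\theta_0)$ are $1$ and $bk_i/(1+bk_i)$, where the $k_i$ are the eigenvalues of $\nabla^2q(0)$. So $\nabla^2u(\theta_0)$ is negative definite on a subspace $N$ of dimension $j+1$.

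For small $\varepsilon>0$, the function
$$x\mapsto u(\theta_0+x)-\langle\nabla u(\theta_0),x\rangle+\varepsilon\|x\|^2,\qquad x\in N,$$
has a strict local maximum at zero. Replace its first term by $u_\sigma(\theta_0+x)$. For small $\sigma$, uniform convergence gives a nearby local maximum $x_\sigma$. There, $\nabla^2u_\sigma(\theta_0+x_\sigma)\preceq-2\varepsilon I$ on $N$, which proves the claim. ∎

### B.7 Proof of Theorem 3.1

We first control the effect of selection on $S$.

**Lemma B.3.** *Given $T(Z)>cS$, the variable $(1+c^2)S^2/\sigma^2$ is stochastically at least $\chi^2_{\nu-1}$.*

*Proof.* Take $\sigma=1$, and let $\Gamma(x)=\Pr\{T(Z)>x\}$. We first show that $\Gamma/\bar\Phi$ is nondecreasing on $(0,\infty)$. For $0<a<b$, define
$$k(x)=\frac1{\phi(x)}\left\{\frac{\bar\Phi(x\vee b)}{\bar\Phi(b)}-\frac{\bar\Phi(x\vee a)}{\bar\Phi(a)}\right\}.$$
This function is nonnegative, bounded and Lipschitz. Away from $a$ and $b$,
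$$k'(x)-xk(x)=\frac{\mathbf 1\{x>a\}}{\bar\Phi(a)}-\frac{\mathbf 1\{x>b\}}{\bar\Phi(b)}.$$

The function $T$ is convex. Almost everywhere, $\|\nabla T\|=1$ and $\langle\nabla T(z),z\rangle=T(z)$. Let $f(z)=k(T(z))\varphi(z-\theta)\ge0$. Mollifying $T$ and integrating by parts gives $\int\langle\nabla T,\nabla f\rangle\le0$, because a convex function has nonnegative Laplacian. That is,
$$\mathbb E[k'(T)-Tk(T)]\le-\mathbb E[k(T)\langle\theta,\nabla T\rangle].\tag{B.4}$$

Let $k_1(x)=\int_0^xk$ and $\xi\sim\gamma$. The sublevel sets of $T$ are symmetric and convex, and $k_1$ is nondecreasing. By Anderson's theorem, $\lambda\mapsto\mathbb E\,k_1(T(\lambda\theta+\xi))$ is nondecreasing for $\lambda\ge0$. Its derivative at $\lambda=1$ is $\mathbb E[k(T)\langle\theta,\nabla T\rangle]$. So the right side of (B.4) is nonpositive, and
$$\Gamma(a)/\bar\Phi(a)\le\Gamma(b)/\bar\Phi(b).$$

The conditional density of $S$ is proportional to $s^{\nu-1}e^{-s^2/2}\Gamma(cs)$. Its ratio to the density of $\chi_{\nu-1}/\sqrt{1+c^2}$ is proportional to
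$$\frac{\Gamma(x)}{\bar\Phi(x)}\cdot\frac{x\bar\Phi(x)}{\phi(x)},\qquad x=cs.$$
The second factor equals $\int_0^\infty e^{-v-v^2/(2x^2)}\,dv$, which is increasing in $x$. A nondecreasing likelihood ratio implies stochastic order. ∎

To prove the theorem, condition on $S$, on $Z-P_LZ$, and on rejection. Then $P_LZ$ is a Gaussian vector in $L$, conditioned to avoid the fixed closed convex set $C_L$.

Let $\Delta$ be the statistic (2), formed within $L$ at the true value $P_L\theta$. After rescaling by $\sigma$, Theorem 2.1 gives
$$\Pr\{\Delta>\hat r^2\mid S,\ Z-P_LZ,\ T(Z)>cS\}\le B_{m+1}\big(\kappa(1+c^2)S^2/\sigma^2\big).$$
If $C_L$ is empty, then $\Delta/\sigma^2\sim\chi^2_m$. This law satisfies (B.1) with $d=m+1$, so Lemma B.2 gives the same bound.

Now average conditionally on rejection. Since $B_{m+1}$ is nonincreasing, Lemma B.3 bounds the result by $\mathbb E B_{m+1}(\kappa\chi^2_{\nu-1})=\alpha$. ∎

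### B.8 Proof of Proposition 4.1

Let $Z$ be the coordinates of the response in an orthonormal basis for the centered design. Let $S^2=\nu\hat\sigma^2$ be the residual sum of squares. Then $\|Z\|^2=pF\hat\sigma^2$, so F-screening is (6) with $T=\|\cdot\|$ and $c^2=pF_0/\nu$. In particular, $\hat r=K\hat\sigma$.

Let $L$ correspond to the part of the design space orthogonal to the predictors outside $M$. Then $\|P_LZ\|^2=mF_M\hat\sigma^2$. The section $C_L$ is the centered ball with squared radius $\{mF_M-p(F-F_0)\}\hat\sigma^2$, and is empty if this quantity is negative. Hence $t=\hat t\hat\sigma$. When $C_L$ is nonempty, $\eta=P_LZ/\|P_LZ\|$.

For each $\ell$ there is a $w\in L$ with
$$\ell^\top\beta_M=\langle w,\theta\rangle,\qquad \ell^\top\hat\beta_M=\langle w,Z\rangle,\qquad \mathrm{se}_\ell=\hat\sigma\|w\|.$$
Taking $u=w/\|w\|$ in (4) gives (8). Theorem 3.1 gives the simultaneous coverage. ∎
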